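\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ls}{\Omega^n\Sigma^n}

\begin{document}

\title{A short proof of the approximation theorem for the space of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama's theorem states that the space $I_n(X)$ of parallel intervals in $\RR^n$ with labels in $X$ is weakly equivalent to $\ls X$, whether or not $X$ is connected. We give a short proof for every well-pointed $X$ of the homotopy type of a CW complex. Some such hypothesis is necessary: we show that the original statement, which only asks that $X$ be well-pointed, is false.
\end{abstract}

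\maketitle

\section{Introduction}

Segal \cite{segal} and May \cite{may} showed that finite configurations in $\RR^n$, labelled by a connected space $X$, form a model $C(\RR^n,X)$ for $\ls X$. For disconnected $X$ this fails, because the components of $C(\RR^n,X)$ have no inverses. McDuff's particles of opposite charge \cite{mcduff} supply inverses but lead to a different homotopy type. Caruso and Waner \cite{cw} obtained a correct model from signed cubes. Okuyama \cite{ok} proposed a more economical one, the space $I_n(X)$ of labelled parallel intervals. In it an open end can be pasted to a closed end, and a half-open interval can shrink to nothing. The purpose of this paper is to give a short proof of his theorem.

\begin{thm}\label{main}
Let $n\ge1$, and let $X$ be a well-pointed space of the homotopy type of a CW complex. Then $I_n(X)\simeq_w\ls X$.
\end{thm}

In \cite[Theorem 1.1]{ok} this is asserted for all well-pointed $X$. We do not prove it in that generality, because it is not true there.

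\begin{thm}\label{counter}
There is a well-pointed Hausdorff space $X$ such that, for every $n\ge1$, the space $\ls X$ is weakly contractible and $I_n(X)$ is not.
\end{thm}

For an arbitrary well-pointed $X$, Theorem \ref{main} still gives $I_n(|\mathrm{Sing}\,X|)\simeq_w\ls X$.

The idea of the proof is to put a wall in $\RR^n$ and to let an end that touches the wall vary continuously between open and closed. The state of such an end is a number in $[-1,1]$, which serves as a suspension coordinate. Reading off the ends on the wall therefore gives a map to $C(\RR^{n-1},\Sigma X)$, and rounding them to open or closed identifies its fibres with $I_n(X)$ up to homotopy. The total space is weakly contractible, since one can always push a configuration into the wall until an interval disappears.

Using a contractible quasifibration over $C(\RR^{n-1},\Sigma X)$ is May's method \cite{may}. It is also the method of \cite{cw}, of \cite{ok}, and of the sequel \cite{os}, which treats intervals in $\RR$ with discrete summable labels. Pushing towards a hyperplane appears in \cite{ok} as well. What we add is the continuously varying end, and a contraction that removes one interval at a time. These make unnecessary the thickened spaces, the Moore loops, the scanning map and the stratification of the base used in \cite{ok}.

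In \S2 we list the results we quote. In \S3 we define $I_n(X)$ and the total space, and show that the latter is weakly contractible. In \S4 we define the projection and deduce Theorem \ref{main} from Proposition \ref{key}, which is proved in \S5. Theorem \ref{counter} is proved in \S6, independently of \S\S4--5. As in \cite{os}, spaces are compactly generated and weak Hausdorff, and base points are non-degenerate.

\section{Configuration spaces and quasifibrations}

For a based space $Y$, consider finite lists of pairs $(v,y)\in\RR^m\times Y$ in which the entries with $y\ne*$ have distinct $v$. The space $C(\RR^m,Y)$ is the quotient obtained by permuting entries and deleting those with $y=*$. Given a surjection $\pi\colon E\to B$, a subset $A\subset B$ is \emph{distinguished} if $\pi^{-1}A\to A$ is a quasifibration. We use the following standard facts.

\begin{itemize}
\item[(S)] If $Y$ is a connected CW complex, then $C(\RR^m,Y)\simeq_w\Omega^m\Sigma^mY$ \cite{segal}.

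\item[(DT1)] If $B$ has a cover by distinguished open sets which is closed under finite intersections, then $B$ is distinguished \cite[Satz 2.2]{dt}.

\item[(DT2)] Let $A\subset U\subset B$ with $A$ distinguished. Let $d_t\colon U\to U$ and $\tilde d_t\colon\pi^{-1}U\to\pi^{-1}U$ be homotopies starting at the identity, with $\pi\tilde d_t=d_t\pi$, $d_t(A)\subset A$ and $d_1(U)\subset A$. If $\tilde d_1\colon\pi^{-1}(c)\to\pi^{-1}(d_1c)$ is a weak equivalence for all $c\in U$, then $U$ is distinguished \cite[Hilfssatz 2.10]{dt}.

\item[(H)] A semialgebraic set and a closed semialgebraic subset of it form a pair with the homotopy extension property \cite{dk}.

\item[(Q)] Products and pullbacks of quotient maps are quotient maps \cite[\S2]{str}. So continuity of a map on a subspace of a quotient, or on a product of such subspaces, can be checked on representatives.
\end{itemize}

Segal topologizes $C(\RR^m,Y)$ using only the lists in which all the $v$ are distinct. This does not affect (S). A based self-map of $Y$ that is homotopic to the identity and collapses a neighbourhood of $*$ induces a homotopy inverse to the identity map from his space to ours.

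\section{The space of intervals in $\RR^n$}

\begin{defn}\label{defI}
An \emph{interval} is a tuple $s=(v;a,b;p,q;x)$ with $v\in\RR^{n-1}$, real numbers $a\le b$, \emph{parities} $p,q\in\{\pm1\}$ and a label $x\in X$, such that $p+q=0$ if $a=b$. It stands for the segment from $a$ to $b$ on the line $\RR\times\{v\}$. Parity $+1$ marks a closed end and $-1$ an open end.

The interval $s$ is \emph{trivial} if $a=b$ or $x=*$. It \emph{abuts} $s'$ if
\[
v=v',\qquad b=a',\qquad q+p'=0,\qquad x=x',
\]
and then the two can be \emph{pasted} to give $(v;a,b';p,q';x)$. A finite list of intervals is \emph{admissible} if, for any two non-trivial entries on the same line, either their closures are disjoint or one abuts the other.

The space $I_n(X)$ is the quotient of the space of admissible lists by permutation, deletion of trivial entries, and pasting.
\end{defn}

We write lists as sums. Until \S6 we identify the first coordinate axis with $(-\infty,0)$, so that $b<0$ for the intervals of $I_n(X)$. We call the hyperplane $\{0\}\times\RR^{n-1}$ the \emph{wall}.

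\begin{defn}
The space $E(X)$ is defined in the same way from tuples with $a\le b\le0$, except that \emph{when $b=0$ the parity $q$ may be any number in $[-1,1]$}. We still require that $p+q=0$ if $a=b$.
\end{defn}

Based maps and based homotopies of $X$ act on $I_n(X)$ and $E(X)$ by changing the labels.

Let $W_k$ be the space of admissible lists for $E(X)$ with $k$ entries, modulo permutation. Let $D_k\subset W_k$ be the closed subspace of lists with a trivial entry or an abutting pair. Let $E_k$ be the image of $W_k$ in $E(X)$.

\begin{lem}\label{cells}
The space $E_k$ is obtained from $E_{k-1}$ by attaching $W_k$ along $D_k$, and $E(X)$ is the colimit of the $E_k$.
\end{lem}

\begin{proof}
Deleting all trivial entries and pasting all abutting pairs gives the unique representative of a point that lies in some $W_k-D_k$. Before permutations are divided out, $D_k$ is a finite union of closed sets, on each of which one deletion or one pasting is a continuous map to lists with $k-1$ entries. So the attaching maps are continuous, by induction on $k$. The colimit of the resulting adjunction spaces has the same points as $E(X)$. On either space, a function is continuous exactly when it is continuous on every $W_k$.
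\end{proof}

The same argument applies to the other spaces of lists in this paper. In particular they are weak Hausdorff, so that (Q) applies to them.

\begin{rem}
Definition \ref{defI} gives the space of \cite[\S3]{ok}. Call a list on one line \emph{ordered} if $b_i\le a_{i+1}$ for all $i$, with equality only when $s_i$ abuts $s_{i+1}$. Okuyama first forms the quotient $M$ of the space of ordered lists. He then takes a quotient of the space of lists of pairs $(v,\xi)\in\RR^{n-1}\times M$ in which the $\xi$ with the same $v$ are summable, meaning that their intervals together are admissible. By (Q) we may replace each $\xi$ by an ordered list representing it. Concatenating these gives an admissible list. Conversely, an admissible list is a list of one-term ordered lists. Both passages are continuous, so the two topologies agree.

For $n=1$ the name $I_1(X)$ is also used in \cite{ok} for $M$ itself. Our proofs cover $M$ if ordered lists are used throughout. Then only the last entry can have $|q|<1$, and only that entry is given a tail in \S5. With this understanding, every formula below preserves ordered lists.
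\end{rem}

\begin{lem}\label{contract}
If $X$ is a simplicial complex based at a vertex, then $E(X)$ is weakly contractible.
\end{lem}

\begin{proof}
Suppose first that $X$ is finite, and let $k\ge1$. We deform $W_k$ by pushing a list into the wall until one of its entries has length zero. For $0\le t\le1$ put $\tau=t\min_i|a_i|$, and let $h_t$ replace each entry $(v;a,b;p,q;x)$ by
\[
\bigl(v;\ a+\tau,\ \min(b+\tau,0);\ p,\ \lambda(p+q)-p;\ x\bigr).
\]
Here $\lambda\in[0,1]$ is the ratio of the new length to the old one, and $\lambda=1$ if $a=b$. The formula is continuous even where $a=b$, because $p+q=0$ there. The new right parity lies between $q$ and $-p$. It equals $q$ if $b+\tau\le0$, and it equals $-p$ if the new length is zero. So the new tuple is allowed.

If $b_i\le a_j$, then the $i$th entry and the left end of the $j$th are simply translated by $\tau$. Hence admissible lists stay admissible and abutting pairs stay abutting. Trivial entries stay trivial, and at $t=1$ some entry has length zero. Thus
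\[
h_0=\mathrm{id},\qquad h_t(D_k)\subset D_k,\qquad h_1(W_k)\subset D_k,
\]
and the inclusion $D_k\subset W_k$ is a homotopy equivalence. Note that $h_t$ need not commute with pasting.

Embed $X$ as a polyhedron in a Euclidean space. Then the admissible lists with $k$ entries form a semialgebraic set. So does its orbit space $W_k$, embedded by generators of the ring of permutation-invariant polynomials, and $D_k$ is a closed semialgebraic subset. By (H) and \cite[Corollary 0.20]{hat}, $D_k$ is a strong deformation retract of $W_k$. By Lemma \ref{cells}, $E_{k-1}$ is then a deformation retract of $E_k$. Since $E_0$ is a point, $E(X)$ is weakly contractible.

In general, $E(X)$ is the union of the closed subspaces $E(X')$ for the finite based subcomplexes $X'\subset X$. It has the weak topology, because a compact set of lists has all its labels in one $X'$. By the usual argument for CW complexes, each compact subset of $E(X)$ lies in some $E(X')$. The lemma follows.
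\end{proof}

\section{The map $\pi\colon E(X)\to C(\RR^{n-1},\Sigma X)$ and the proof of Theorem \ref{main}}

Write the points of $\Sigma X$ as $q\wedge x$ with $q\in[-1,1]$ and $x\in X$, so that $q\wedge x=*$ exactly when $q=\pm1$ or $x=*$. Put $B=C(\RR^{n-1},\Sigma X)$, and define $\pi\colon E(X)\to B$ entry by entry:
\[
(v;a,b;p,q;x)\longmapsto(v,\ q\wedge x).
\]
If $q\wedge x\ne*$, the entry is non-trivial and ends on the wall. An admissible list has at most one such entry on each line. The formula also respects deletion and pasting. So $\pi$ is well defined and continuous.

\begin{prop}\label{key}
If $X$ is a simplicial complex based at a vertex, then $\pi$ is a quasifibration whose fibres are homotopy equivalent to $I_n(X)$.
\end{prop}

The proof occupies the next section.

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ is based homotopy equivalent to a simplicial complex based at a vertex \cite[Theorem 2C.5 and Proposition 0.19]{hat}. Both $I_n$ and $\ls$ preserve based homotopies, so we may assume that $X$ is such a complex. By Lemma \ref{contract}, the homotopy fibre of $\pi$ is weakly equivalent to $\Omega B$. Since $\Sigma X$ is connected, Proposition \ref{key} and (S) give
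\[
I_n(X)\simeq\pi^{-1}(\emptyset)\simeq_w\Omega C(\RR^{n-1},\Sigma X)\simeq_w\ls X.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{key}}

A point of $B$ is a finite set of particles $(v,q\wedge x)$ with $|q|<1$ and $x\ne*$. We call $q$ the \emph{height} of the particle. For $\theta\in(-1,1)$, let $A_\theta\subset B$ consist of the configurations with no particle of height $\theta$. These sets cover $B$.

\begin{lem}\label{trivial}
There is a map $r\colon\pi^{-1}A_\theta\to I_n(X)$ such that
\[
(\pi,r)\colon\pi^{-1}A_\theta\to A_\theta\times I_n(X)
\]
is a fibre homotopy equivalence over $A_\theta$.
\end{lem}

\begin{proof}
Round $q\in[-1,1]$ to $\bar q=1$ if $q\ge\theta$ and to $\bar q=-1$ if $q\le\theta$. Over $A_\theta$ an entry with $q=\theta$ has label $*$, so either choice may be made for it. Each formula below is continuous on finitely many closed sets of lists, and gives equivalent results on their overlaps. By (Q), it therefore defines a continuous map.

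Let $r$ round the parities and move away from the wall:
\[
r(v;a,b;p,q;x)=(v;\,a-1,\,b-1;\,p,\bar q;\,x).
\]
For the inverse, put $\ell=|q-\bar q|/2\in[0,1)$ and define the \emph{tail}
\[
T(v,q,x)=(v;\,-\ell,\,0;\,-\bar q,\,q;\,x).
\]
It is trivial when $q\wedge x=*$. For $c\in A_\theta$, let $T(c)$ be the sum of the tails of the particles of $c$. Define
\[
\psi\colon A_\theta\times I_n(X)\to\pi^{-1}A_\theta,\qquad\psi(c,\xi)=(\xi-1)+T(c),
\]
where $\xi-t$ denotes $\xi$ translated to the left by $t$. Then $\pi\psi(c,\xi)=c$.

The configuration $r\psi(c,\xi)$ consists of $\xi-2$ and the half-open intervals $(v;-1-\ell,-1;-\bar q,\bar q;x)$. Shrink these to length zero, and then translate $\xi-2$ back to $\xi$. This is a homotopy over $A_\theta$ from $(\pi,r)\circ\psi$ to the identity.

For the other composite, let $0\le\tau\le2$ and define $H_\tau$ entry by entry:
\[
H_\tau(v;a,b;p,q;x)=
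\begin{cases}
(v;\,a-\tau,\,b;\,p,q;\,x)&\text{if }\tau\le\ell,\\
(v;\,a-\tau,\,b-\tau;\,p,\bar q;\,x)+T(v,q,x)&\text{if }\tau\ge\ell.
\end{cases}
\]
If $q=\pm1$, then $\ell=0$ and this is translation by $-\tau$, up to a trivial entry. If $|q|<1$, then $b=0$, and the entry is stretched until its tail is cut off at time $\tau=\ell$. At that time the two cases agree by pasting. On each line only the rightmost non-trivial entry can be of the second kind, and its left end is translated along with everything else. So $H_\tau$ preserves admissibility and respects deletion and pasting. Finally, $\pi H_\tau=\pi$, $H_0=\mathrm{id}$ and $H_2=\psi\circ(\pi,r)$.
\end{proof}

It follows that $\pi$ is surjective, that its fibres are homotopy equivalent to $I_n(X)$, and that every subset of $A_\theta$ is distinguished. The set $A_\theta$ need not be open, because a particle with label near $*$ can appear at any height. So we enlarge it.

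Let $N$ be the open star of $*$ in $X$. Contracting the closed star linearly and extending this homotopy to $X$, we get a based homotopy $d_t$ with
\[
d_0=\mathrm{id},\qquad d_t(N)\subset N,\qquad d_1(N)=*.
\]
It induces homotopies $d_t$ of $B$ and $\tilde d_t$ of $E(X)$, with $\pi\tilde d_t=d_t\pi$.

For a non-empty finite set $\Theta\subset(-1,1)$, let $U_\Theta\subset B$ consist of the configurations in which every particle with height in $\Theta$ has its label in $N$. These sets are open, they cover $B$, and $U_\Theta\cap U_{\Theta'}=U_{\Theta\cup\Theta'}$. By (DT1), the next lemma completes the proof of Proposition \ref{key}.

\begin{lem}
Each $U_\Theta$ is distinguished.
\end{lem}

\begin{proof}
The set $A=\bigcap_{\theta\in\Theta}A_\theta\subset U_\Theta$ is distinguished. The homotopy $d_t$ preserves $A$ and $U_\Theta$, and $d_1(U_\Theta)\subset A$. Given $c\in U_\Theta$, choose any $\theta$ with $c\in A_\theta$, and let $r$ be the corresponding map of Lemma \ref{trivial}. The path $d_tc$ stays in $A_\theta$, so $r\tilde d_t$ is a homotopy from $r$ to $r\tilde d_1$ on $\pi^{-1}(c)$. Since $r$ is a homotopy equivalence on both $\pi^{-1}(c)$ and $\pi^{-1}(d_1c)$, so is $\tilde d_1\colon\pi^{-1}(c)\to\pi^{-1}(d_1c)$. Now (DT2) applies.
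\end{proof}

\section{Proof of Theorem \ref{counter}}

We return to $\RR$ as the first axis and use only intervals on the line $v=0$, with labels written as subscripts. For any label space $Y$, let $j\colon Y\to I_n(Y)$ be the map $j(x)=[0,3]_x$.

Let $G=H'\vee H''$ be the union of two Hawaiian earrings, joined at their singular point $y$. Denote their circles by $\alpha_1,\alpha_2,\dots$ and $\beta_1,\beta_2,\dots$. As base point $*$ take a point of $\alpha_1$ other than $y$; it is non-degenerate. Let $\gamma$ be the loop $[\alpha_1,\beta_1][\alpha_2,\beta_2]\cdots$ at $y$. Such infinite products, and the next lemma, are classical in the study of wild one-point unions; compare Griffiths \cite{gr}.

\begin{lem}\label{loop}
The loop $\gamma$ is null-homotopic in $H'\times H''$, but $[\gamma]\ne0$ in $H_1(G)$.
\end{lem}

\begin{proof}
The projection of $\gamma$ to $H'$ is $\alpha_1\alpha_1^{-1}\alpha_2\alpha_2^{-1}\cdots$. Contract each factor within its own circle. These contractions fit together because the circles shrink to $y$. The same holds in $H''$.

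If $[\gamma]=0$, then $\gamma$ is a product of $g$ commutators in $\pi_1(G,y)$ for some $g$. Retract $G$ onto the first $g+1$ circles of each earring, whose union has a free fundamental group $F$. In $[F,F]/[F,[F,F]]\cong\Lambda^2\ZZ^{2g+2}$ we find that $\sum_{i\le g+1}\alpha_i\wedge\beta_i$ is a sum of $g$ decomposable elements. This is impossible, since its $(g+1)$st power is non-zero.
\end{proof}

\begin{lem}\label{null}
The loop $j\circ\gamma$ is null-homotopic in $I_n(G)$.
\end{lem}

\begin{proof}
Choose a metric on $G$ and put $\delta(x)=\min(\operatorname{dist}(x,y),1/3)$. Define $f\colon H'\times H''\to I_n(G)$ by
\[
f(x',x'')=[0,1]_{x'}+\bigl(1+\delta(x'),\,2-\delta(x'')\bigr)_y+[2,3]_{x''}.
\]
A gap closes only when the labels on its two sides agree. So this is a continuous family of admissible, indeed ordered, lists. By Lemma \ref{loop}, it suffices to show that $f|_G\simeq j$.

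On $H'$ we have $f(x,y)=[0,1]_x+(1+\delta(x),3]_y$. Slide the gap to the right through
\[
[0,t]_x+(t+\delta(x),3]_y,\qquad1\le t\le3-\delta(x),
\]
until the half-open interval disappears. On $H''$ slide the gap to the left in the same way. Both homotopies are constant at $x=y$, so they combine to a homotopy on $G$. At its end each $x$ is sent to a single closed interval with label $x$, which we stretch to $[0,3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S=|\mathrm{Sing}\,G|$, and let $X=G\cup CS$ be the unreduced mapping cone of the weak equivalence $S\to G$, based at $*\in G$. Then $X$ is Hausdorff, well-pointed, path-connected and acyclic. So $\Sigma^nX$ is simply connected and acyclic, and $\ls X$ is weakly contractible.

The loop $\gamma$ lifts to a loop in $S$, and the cone on this lift is a disc in $X$ with boundary $\gamma$. Apply $j$ to this disc, and cap it off with the null-homotopy in $I_n(G)$ from Lemma \ref{null}. We obtain a map $z\colon S^2\to I_n(X)$.

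The quotient $Y=X/G$ is the unreduced suspension of $S$. It is a CW complex with $H_2(Y)\cong H_1(G)$. Let $\ZZ[Y]$ be the free topological abelian group on $Y$, with the base point as zero. Then $\pi_2\ZZ[Y]\cong H_2(Y)$, and $Y\to\ZZ[Y]$ induces the Hurewicz map \cite{dt,mccord}. Sending a list to $\sum_i\frac12(p_i+q_i)x_i$ respects deletion and pasting, so it defines a map $I_n(X)\to\ZZ[Y]$. This map sends $I_n(G)$ to zero and $j(x)$ to the class of $x$. Hence it takes $z$ to $\pm[\gamma]\in H_1(G)\cong\pi_2\ZZ[Y]$, which is non-zero by Lemma \ref{loop}. So $z$ is not null-homotopic.
\end{proof}

\begin{rem}
The family $f$ shows where the argument of \cite{ok} breaks down. The proof of Lemma 3.5 there assumes that, in a compact family, differently labelled intervals on a line stay a fixed distance apart. In $f$ they do not. In our proof, the essential use of the CW hypothesis is the homotopy extension property of the pairs $(W_k,D_k)$.
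\end{rem}

\end{document}
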